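\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathsf{N}}
\def\cF{\mathcal{F}}
\def\cC{\mathcal{C}}
\def\cL{\mathcal{L}}
\def\SINR{\mathsf{SINR}}
\def\al{\alpha}
\def\ga{\gamma}
\def\ep{\epsilon}

\title{The Optimal Information Velocity in Wireless Networks\\ with Power Control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iyer and Vaze showed that power control gives a packet a positive velocity in a Poisson network under the signal-to-interference-plus-noise-ratio (SINR) model, assuming Rayleigh fading and a small enough SINR threshold. They asked for the best bounds on the per-hop delay and on the velocity. We determine both optima over random access policies with an average power constraint, up to constant factors. The result holds for every fading law with finite mean, and the constants are uniform in the intensity, power, noise, threshold and interference suppression factor. A single policy attains both optima. When power is the bottleneck, we find the optimal velocity asymptotically exactly, in terms of a first passage time constant. We also give a necessary and sufficient condition for the original policy of Iyer and Vaze to have positive velocity.
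\end{abstract}

\section{Introduction}

A packet in a large wireless network reaches a distant destination through a chain of relays, and each hop may have to be attempted many times. If node $x$ radiates power $W_x(t)$ in slot $t$, the SINR from $x$ to a listening node $y$ is
\begin{equation}\label{eq:sinr}
\SINR_{xy}(t)=\frac{W_x(t)h_t(x,y)\ell(x,y)}{\N+\ga I_{xy}(t)},\qquad
I_{xy}(t)=\sum_{z\ne x,y}W_z(t)h_t(z,y)\ell(z,y).
\end{equation}
Here $\ell$ is the path loss, which decays with exponent $\al>2$, $h_t$ is the fading, $\N$ is the noise power, and $\ga$ is the interference suppression factor. An attempt succeeds when the SINR exceeds a threshold $\beta$. The successful links form the space-time SINR graph of Baccelli, B{\l}aszczyszyn and Mirsadeghi \cite{BBM}. We take the nodes to be a Poisson point process (PPP) of intensity $\lambda$. The quantities of interest are the \emph{exit time}, which is the time taken by the first hop, and the \emph{information velocity}, which is the distance covered per slot in the long run.

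For ALOHA with fixed power, it was shown in \cite{BBM} that the mean exit time is infinite, because of the voids of the PPP. Iyer and Vaze \cite{IV} let each node send to its nearest neighbor in a cone, with a power that cancels the path loss and a probability that keeps the average power equal to $M$. For Rayleigh fading, cones of angle less than $\pi/2$ and $\beta\ga<1$, they proved that the mean exit time is finite and the velocity is positive. They left open how small the delay and how large the velocity can be.

Related optimization problems have been solved in simpler settings. Zhang and Haenggi \cite{ZH} found the delay-optimal power control for one link without interference; for the usual fading laws it is a random on--off rule. B{\l}aszczyszyn and M\"uhlethaler \cite{BM} computed the speed along a Poisson route on a line with fixed power, and optimized the ALOHA parameter. Stamatiou and Haenggi \cite{SH} optimized the number of equally spaced relays on a route. Vaze and Iyer \cite{VI} bounded the single-hop delay in cellular networks with power control. We know of no earlier matching bounds for the velocity in the model of \cite{IV}.

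In this paper we optimize over the powers, the access probabilities and the route together. Put $\sigma=\beta\N/M$ and $K=\max\{1,(\beta\ga)^{1/\al}\}$. Our main result, Theorem~\ref{thm:main}, is that the optimal velocity satisfies
\[
v^*\asymp \frac{1}{\sigma r_1^{\al-1}},\qquad r_1=\max\left\{1,\ \lambda^{-1/2},\ (K/\sigma)^{1/\al}\right\},
\]
with constants that do not depend on $\lambda,\beta,\ga,\N$ or $M$. When power is the bottleneck, for instance as $\beta\to\infty$, $M\to0$ or $\lambda\to0$, we also obtain the leading constant. Theorem~\ref{thm:exit} gives the order of the optimal mean exit time. Theorem~\ref{thm:conic} shows that the policy of \cite{IV} has positive velocity whenever a single hop is possible at all, for every fading law and for cones as wide as a half-plane.

The upper bound on $v^*$ has two sources. A long hop is slow because the power that it needs can be afforded only rarely. Short hops are slow because about $K$ consecutive links of the route compete for the channel. We make the second statement quantitative, for arbitrary powers and hop lengths, by adapting the in-degree bound of \cite{BBM}.

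For the lower bound, packets travel along sparse highways, an idea borrowed from the work of Franceschetti, Dousse, Tse and Thiran on throughput \cite{FDTT}. Each link uses path-loss inversion as in \cite{IV}, with the on--off level tuned as in \cite{ZH}. We choose the access probabilities so that, in every realization of the PPP and at every receiver, the interference is likely to be below the noise. The policy needs a common coordinate frame and the positions of nearby nodes. It needs no scheduling and no knowledge of the current fading, and all nodes may be backlogged.

\section{System Model}

Let $\Phi$ be a PPP of intensity $\lambda$ in $\R^2$, with a node added at the origin $o$. The path loss is $\ell(x,y)=\ell(|x-y|)$, where $\ell(r)=1\wedge r^{-\al}$ and $\al>2$. We write
\[
w(x,y)=\ell(x,y)^{-1}=(1\vee|x-y|)^\al .
\]
The fading variables $h_t(x,y)$ are independent copies of a random variable $h\ge0$. Rayleigh fading is the case of exponential $h$. The parameters $\lambda,\beta,\ga,\N,M$ are arbitrary positive numbers. The transmission from $x$ to $y$ \emph{succeeds} in slot $t\geq1$ if $W_y(t)=0$ and $\SINR_{xy}(t)>\beta$.

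Fix $m\ge2$, and partition the plane into congruent cones $\cC_1,\dots,\cC_m$ with vertex $o$, where $\cC_1$ is centered on $e_1=(1,0)$. Let $n_k(x)$ be the nearest neighbor of $x$ in $x+\cC_k$, and let $n(x)=n_1(x)$.

The \emph{environment} $\omega$ consists of $\Phi$ and any auxiliary randomness fixed at time $0$. A \emph{policy} assigns to each node $x$ and each cone $k$ a probability law $\nu_{x,k}$ on $[0,\infty)$ with mean at most $M$. These laws may be arbitrary measurable functions of $\omega$. A policy is \emph{invariant} if $\Phi$, marked with these laws, is the Palm version of a stationary marked point process.

In slot $t$, node $x$ serves a packet whose destination lies in cone $k_x(t)$. We call the family $\{k_x(t)\}$ the \emph{traffic}, and allow it to depend on the past in any way. Precisely, there is a filtration $(\cF_t)$ such that $\cF_t$ contains $\omega$ and all that happens up to slot $t$, and $k_x(t)$ is $\cF_{t-1}$-measurable. Given $\cF_{t-1}$, the powers and fading variables of slot $t$ are independent, $W_x(t)$ has law $\nu_{x,k_x(t)}$, and $h_t(x,y)$ has the law of $h$.

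We follow one tagged packet, which starts at $o$ and is bound for $(\infty,0)$. As in \cite{IV}, it does not wait in queues, so the node holding it uses $k=1$. Before each slot, a \emph{routing rule} names the intended receiver, using $\omega$ and the past. The packet moves to that receiver if the transmission succeeds. Its position after slot $t$ is $Z_t$.

The traffic is \emph{uniform} if $k_x(t)=1$ for all $x$ and $t$. In this case the conditional probability of success from $x$ to $y$ depends only on $\omega$, and we denote it by $s(x,y)$.

The policy of \cite{IV} has a parameter $\ep\in(0,1)$. With $c=M/(1-\ep)$, a node $x$ serving cone $k$ uses
\begin{equation}\label{eq:IV}
\text{power } c\,w(x,n_k(x))\quad\text{with probability } (1-\ep)/w(x,n_k(x)),
\end{equation}
and listens otherwise. Its routing rule, \emph{conic forwarding}, follows the path $X_0=o$, $X_{i+1}=n(X_i)$.

\section{Main Results and Proofs}

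Until Theorem~\ref{thm:conic}, we assume that $h$ has finite positive mean, normalized so that $\E h=1$. Set
\[
\sigma=\frac{\beta\N}{M},\qquad K=1\vee(\beta\ga)^{1/\al},\qquad r_0=1\vee\lambda^{-1/2},\qquad \kappa=\sup_{u>0}u\,\P[h>u].
\]
Then $0<\kappa\le1$, and $\kappa=1/e$ for Rayleigh fading. We write $a\asymp b$ if $a/b$ is bounded above and below by positive constants that depend only on $\al$, $m$ and the law of $h$. The letter $C$ denotes a constant that may change from line to line.

Success from $x$ to $y$ requires $W_x(t)h_t(x,y)>\beta\N w(x,y)$. Conditioning on $W_x(t)$ and using $\P[h>u]\le\kappa/u$, we get for every policy and every traffic
\begin{equation}\label{eq:link}
\P[\text{success from $x$ to $y$ in slot $t$}\mid\cF_{t-1}]\le\frac{\kappa}{\sigma w(x,y)}.
\end{equation}

We begin with the delay of a single hop.

\begin{defn}
The exit time $T(o)$ is the number of slots needed to send the tagged packet from $o$ to $n(o)$. The \emph{optimal exit time} $T^*$ is the infimum, over invariant policies, of the supremum of $\E T(o)$ over all traffic.
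\end{defn}

\begin{thm}[Optimal exit time]\label{thm:exit}
For all $\lambda,\beta,\ga,\N,M>0$,
\[
T^*\asymp 1+\sigma r_0^\al+(1\vee\lambda)\min\{\beta\ga,(\beta\ga)^{2/\al}\}.
\]
\end{thm}

\begin{remark}
The second term is the cost of noise and the third is the cost of interference. The proof shows that the lower bound holds for any choice of receiver in place of $n(o)$.
\end{remark}

The following lemma limits the total success rate of nearby links, whatever their powers. Its last step is the counting argument used in \cite{BBM} to bound in-degrees.

\begin{lem}\label{lem:compete}
Let $(x_i,y_i)$, $1\le i\le n$, be links with distinct transmitters $x_i$. Suppose that $b>0$ and $\beta\ga\,\ell(x_j,y_i)\ge b\,\ell(x_i,y_i)$ for all $i\ne j$. Then $\sum_i s(x_i,y_i)\le1+1/b$.
\end{lem}

\begin{proof}
Fix $\omega$ and a slot. Success on link $i$ implies
\[
W_{x_i}h(x_i,y_i)>b\sum_{j\ne i}W_{x_j}h(x_j,y_i).
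\]
If $x_j=y_i$, then $W_{x_j}=0$ on success, so that term may be included with an independent dummy fading variable. Let $\xi_j=W_{x_j}h_j$, where the $h_j$ are fresh independent copies of $h$. For each $i$, the vector $(W_{x_j}h(x_j,y_i))_j$ has the law of $(\xi_j)_j$. Hence
\[
s(x_i,y_i)\le\P\Big[\xi_i>\frac{b}{1+b}\sum_j\xi_j\Big].
\]
At most $1+1/b$ of the events on the right can occur together.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exit}]
Note that the third term in the theorem equals $\lambda r_0^2K^2(1\wedge\beta\ga)$.

\emph{Lower bound.} Take an invariant policy and uniform traffic, and put $s^*(x)=\sup_ys(x,y)$. Then $\E T(o)\ge\E[1/s^*(o)]\ge1$. Call a node \emph{isolated} if there is no other node within distance $\lambda^{-1/2}$ of it. The event $E$ that $o$ is isolated has probability $e^{-\pi}$. By \eqref{eq:link}, $\E T(o)\ge e^{-\pi}\sigma r_0^\al$.

Let $x_i$ be the isolated nodes in a square of side $Kr_0$, with arbitrary receivers $y_i$. Since $1\vee|x_i-y_i|\ge r_0$, we have $1\vee|x_j-y_i|\le3K(1\vee|x_i-y_i|)$. Lemma~\ref{lem:compete} applies with $b=3^{-\al}(1\wedge\beta\ga)$ and gives $\sum_is^*(x_i)\le2/b$. By Campbell's formula, $\lambda K^2r_0^2\,\E[s^*(o);E]\le2/b$. The Cauchy--Schwarz inequality now yields
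\[
\E T(o)\ge\frac{\P[E]^2}{\E[s^*(o);E]}\ge\frac{e^{-2\pi}}{2\cdot3^\al}\,\lambda r_0^2K^2(1\wedge\beta\ga).
\]

\emph{Bursts and layers.} We set up the construction in a form that will also serve for the velocity. Fix $\eta\in(0,1/2]$, choose $u$ with $u\P[h>u]\ge(1-\eta)\kappa$, and put $A=(1+\eta)/u$. A \emph{burst of range} $\rho\ge1$ is a transmission with power $A\beta\N\rho^\al$. Such a burst from $x$ is received by a listening node $y$ within distance $\rho$ whenever $h_t(x,y)>u$ and $\ga I_{xy}(t)\le\eta\N$.

A \emph{layer of scale} $r\ge1$ is a set of nodes $x$, each with a weight $a_x>0$ and a range $\rho_x\ge r$. A node that uses the layer emits a burst of range $\rho_x$ with probability $a_x(r/\rho_x)^\al$. This costs it an average power of
\begin{equation}\label{eq:power}
A\sigma r^\al a_x\,M .
\end{equation}
If a node uses two layers, its two kinds of burst are mutually exclusive. A node that emits no burst listens.

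Conditionally on the past, we have
\begin{equation}\label{eq:markov}
\P[\ga I_{xy}>\eta\N]\le\sum_{z}\E\Big[1\wedge\frac{\ga W_zh\,\ell(z,y)}{\eta\N}\Big].
\end{equation}
Suppose that a layer has total weight at most $\bar a$ in every square of side $Kr$. Then its contribution to the right side of \eqref{eq:markov} is at most
\begin{align}
\sum_za_z\Big(\frac r{\rho_z}\Big)^\al\min\Big\{1,\frac A\eta\beta\ga\rho_z^\al\ell(z,y)\Big\}
&\le\Big(1+\frac A\eta\Big)\sum_za_z\min\{1,\beta\ga r^\al\ell(z,y)\}\nonumber\\
&\le C_\al\Big(1+\frac A\eta\Big)\bar a\,(1\wedge\beta\ga r^\al).\label{eq:load}
\end{align}
For the last step, tile the plane by squares of side $Kr$. The nine squares around $y$ contribute at most $9\bar a(1\wedge\beta\ga r^\al)$ to the sum. For $j\ge2$, the $8j$ squares of the $j$th ring are at distance at least $(j-1)Kr$ from $y$. Each of them contributes at most $\bar a(1\wedge\beta\ga)(j-1)^{-\al}$, and the total converges because $\al>2$.

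We shall ensure that each node transmits with probability at most $\eta/2$, and that the right side of \eqref{eq:markov} is at most $\eta/2$. The pair $(W_y,I_{xy})$ is conditionally independent of $(W_x,h_t(x,y))$. So for every traffic, conditionally on the past and on a burst being emitted,
\begin{equation}\label{eq:burst}
\P[\text{the burst is received by a given node within its range}]\ge(1-\eta)\P[h>u].
\end{equation}

\emph{The local layer.} This layer has scale $r_0$ and contains every node. Split each cone $\cC_k$ into four equal \emph{narrow cones}. Let $\rho_x$ be the maximum of $r_0$ and the distances from $x$ to its nearest neighbors in the $4m$ narrow cones at $x$. Let $\#_x$ be the number of nodes within distance $2Kr_0$ of $x$, including $x$. Put
\[
\chi=1\wedge\beta\ga r_0^\al,\qquad a_x=\frac{\zeta}{1+\sigma r_0^\al+\chi\,\#_x}.
\]
If a square of side $Kr_0$ contains $n$ nodes, each of them has $\#_x\ge n$. So we may take $\bar a=\zeta/\chi$. By \eqref{eq:power} and \eqref{eq:load}, we can fix $\zeta\le\eta/4$, depending only on $\al,\eta,A$, such that the layer uses average power at most $\eta M$ and contributes at most $\eta/4$ to \eqref{eq:markov}.

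The node $n(o)$ is within range $\rho_o$ of $o$. By scaling, each moment of $\rho_o/r_0$ is bounded uniformly in $\lambda$. Also, $\#_o-1$ is Poisson with mean $4\pi\lambda K^2r_0^2$. Hence \eqref{eq:burst} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:exitupper}
\E T(o)\le C\,\E\big[(\rho_o/r_0)^\al(1+\sigma r_0^\al+\chi\,\#_o)\big]\le C\big(1+\sigma r_0^\al+\chi\lambda r_0^2K^2\big),
\end{equation}
where $C$ depends only on $\eta,\al,m$ and the law of $h$. If $\lambda\ge1$, then $\chi=1\wedge\beta\ga$. If $\lambda<1$, then $\chi\lambda r_0^2K^2\le K^2\le1+K^2(1\wedge\beta\ga)$. In both cases \eqref{eq:exitupper} has the required order. Taking $\eta=1/2$ and using the local layer alone completes the proof.
\end{proof}

We now turn to the motion of the packet over many hops.

\begin{defn}
The information velocity is $v=\liminf_{t\to\infty}|Z_t|/t$. The \emph{optimal velocity} $v^*$ is the supremum of the numbers $a$ for which some policy and routing rule give $v\ge a$ almost surely, for every traffic.
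\end{defn}

The sharp form of our result involves a first passage time constant. Let $\Psi$ be a stationary PPP of intensity $\lambda$. The \emph{cost} of a path through nodes of $\Psi$ is the sum of $w$ over its hops. For $z,z'\in\R^2$, let $d(z,z')$ be the least cost of a path from the node nearest to $z$ to the node nearest to $z'$. Define
\[
\tau(\lambda)=\lim_{n\to\infty}\frac{\E\, d(0,ne_1)}{n}.
\]
Let $\tau_0$ be the same constant for unit intensity and hop costs $|x-y|^\al$. This is the time constant of the Euclidean first passage percolation of Howard and Newman, who proved that $0<\tau_0<\infty$ \cite{HN}.

\begin{thm}[Optimal information velocity]\label{thm:main}
Let $\lambda,\beta,\ga,\N,M>0$.
\begin{enumerate}
\item[(a)] With $r_1=r_0\vee(K/\sigma)^{1/\al}$, we have
\[
v^*\asymp\frac1{\sigma r_1^{\al-1}}.
\]
\item[(b)] For each $\eta\in(0,1)$ there is $C_\eta$, depending only on $\eta,\al,m$ and the law of $h$, such that
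\[
\frac{1-\eta}{1+C_\eta K/(\sigma r_0^\al)}\cdot\frac{\kappa}{\sigma\tau(\lambda)}\ \le\ v^*\ \le\ \frac{\kappa}{\sigma\tau(\lambda)}.
\]
\end{enumerate}
Both lower bounds are attained by invariant policies that also have $\E T(o)\le CT^*$ for every traffic. Here $C$ depends only on $\al$, $m$, the law of $h$ and, in (b), on $\eta$.
\end{thm}

\begin{remark}
There are two regimes. If $\sigma r_0^\al\le K$, part (a) reads
\[
v^*\asymp\Big(\frac{M}{\beta\N}\Big)^{1/\al}(1\vee\beta\ga)^{-(\al-1)/\al^2},
\]
which does not involve $\lambda$. If $\sigma r_0^\al/K\to\infty$, part (b) gives
\[
v^*\sim\frac{\kappa M}{\beta\N\,\tau(\lambda)},
\]
which does not involve $\ga$. The second regime includes $\beta\to\infty$ with the other parameters fixed, which is excluded by the hypothesis $\beta\ga<1$ of \cite{IV}. It also includes $\lambda\to0$, where Lemma~\ref{lem:tau} gives $v^*\sim\kappa M\lambda^{(\al-1)/2}/(\beta\N\tau_0)$.

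Conic forwarding can be far from optimal. For $m\ge5$ its hops are independent with mean length $\frac12\sqrt{m/\lambda}$ \cite{IV}. Its velocity therefore tends to zero as $\lambda\to\infty$, while $v^*$ stays bounded away from zero.
\end{remark}

The proof uses three lemmas. The first collects the properties of $\tau$, by standard arguments.

\begin{lem}\label{lem:tau}
The limit $\tau(\lambda)$ exists and lies in $[1,\infty)$. Almost surely $d(0,x)/|x|\to\tau(\lambda)$ as $x\to\infty$ through the nodes, and this remains true if a node is added at $o$. The function $\tau$ is continuous and non-increasing. The function $f(\lambda)=\lambda^{(\al-1)/2}\tau(\lambda)$ is non-decreasing, with $f(0+)=\tau_0$. In particular, $\tau(\lambda)\asymp r_0^{\al-1}$.
\end{lem}

\begin{proof}
Suppose that $|z-z'|\le n$, where $n\geq1$ is an integer. Lay a row of unit squares along the ray from $z$ through $z'$, and pass through one node in each occupied square. This gives
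\begin{equation}\label{eq:strip}
d(z,z')\le C\sum_{i=1}^{n+1}G_i^\al,
\end{equation}
where the gaps $G_i$ between occupied squares are independent and geometric with parameter $1-e^{-\lambda}$. Thus $d$ is a stationary pseudometric with finite mean. By Kingman's theorem \cite{King}, ergodicity and isotropy, for each unit vector $e$ we have $d(0,ne)/n\to\tau(\lambda)=\inf_n\E d(0,ne_1)/n$, almost surely and in $L^1$.

By \eqref{eq:strip} and Rosenthal's inequality, there is $C'$ such that $\P[d(z,z')>C'n]=O(n^{-3})$ whenever $|z-z'|\le n$. Fix a finite $\delta$-net of the unit circle. Every large $z\in\Z^2$ is within $2\delta|z|$ of a point $z'=\lfloor|z|\rfloor e$ with $e$ in the net. By the Borel--Cantelli lemma, $d(z,z')\le3C'\delta|z|$ for all but finitely many $z$. Letting $\delta\to0$ gives $d(0,z)/|z|\to\tau(\lambda)$ along $\Z^2$. If $z$ is the lattice point nearest to a node $x$, then $d(z,x)\le2^{\al/2}$, so the limit holds along the nodes too.

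Adding a node at $o$ changes $d(0,x)$ by an amount that is bounded in $x$. Indeed, a new path begins with a hop from $o$ to some $y\in\Psi$, and $\sup_y\{d(0,y)-w(o,y)\}<\infty$ by the linear growth just proved.

We have $\tau\ge1$ because $w(x,y)\ge|x-y|$. Extra nodes can only lower the cost between two given nodes, so $\tau$ is non-increasing. By scaling, $f(\lambda)$ is the time constant for unit intensity and hop costs $(\sqrt\lambda\vee|x-y|)^\al$, so $f$ is non-decreasing. The two monotonicities imply continuity. Finally, these hop costs decrease to $|x-y|^\al$ as $\lambda\downarrow0$. Monotone convergence and an interchange of the infima over $\lambda$ and $n$ give $f(0+)=\tau_0$.
\end{proof}

The second lemma converts bounds on success probabilities into bounds on travel times. It does not use the assumption $\E h=1$.

\begin{lem}\label{lem:time}
\textup{(a)} Let a route $X_0=o,X_1,\dots$ and numbers $\mu_i\in[1,\infty)$ be determined by $\omega$. Suppose that each slot spent on the hop $X_i\to X_{i+1}$ brings success with conditional probability at least $1/\mu_i$. Then almost surely the time $S_n$ taken by the first $n$ hops satisfies
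\[
S_n\le\sum_{i<n}\mu_i+o\Big(\sum_{i<n}\mu_i^2\Big),\qquad\text{and}\qquad v\ge\liminf_{n\to\infty}\frac{|X_n|}{S_{n+1}}.
\]
\textup{(b)} Suppose that the conditional probability of success from $x$ to $y$ is always at most $1/\mu(x,y)$, where $\mu(x,y)\in(0,\infty]$ is determined by $\omega$. Let $d_\mu(x)$ be the infimum of the sum of $\mu$ over paths from $o$ to $x$. If $\liminf_{|x|\to\infty}d_\mu(x)/|x|\ge\theta>0$ almost surely, then $v\le1/\theta$ almost surely, for every routing rule.
\end{lem}

\begin{proof}
(a) Given $\cF_{S_i}$, the delay $T_i=S_{i+1}-S_i$ is dominated by a geometric variable of mean $\mu_i$. So $T_i-\E[T_i\mid\cF_{S_i}]$ is a martingale difference with conditional variance at most $2\mu_i^2$. With $B_n=\sum_{i\le n}\mu_i^2$, we have $B_n\to\infty$ and $\sum_n\mu_n^2/B_n^2\le2$. Martingale convergence and Kronecker's lemma give the first claim. The second holds because $Z_t=X_n$ for $S_n\le t<S_{n+1}$.

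(b) Since $d_\mu(y)\le d_\mu(x)+\mu(x,y)$, we have $\E[d_\mu(Z_t)\mid\cF_{t-1}]\le d_\mu(Z_{t-1})+1$. By Fatou's lemma, $Y=\liminf_t d_\mu(Z_t)/t$ satisfies $\E[Y\mid\cF_n]\le1$ for every $n$. Letting $n\to\infty$ gives $Y\le1$. On the event $v>0$ we have $|Z_t|\to\infty$, and hence $Y\ge\theta v$.
\end{proof}

The third lemma provides a \emph{highway}: a route of nearly optimal cost whose width and density are bounded deterministically.

\begin{lem}\label{lem:highway}
Let $\Lambda,\eta>0$. There are constants $L,H\ge1$ and a rule, commuting with translation by $Le_1$, that selects from a stationary PPP of intensity $\Lambda$ a nonempty set of \emph{relays} and gives each relay $x$ a successor relay $x^+$, such that almost surely:
\begin{enumerate}
\item[(i)] all relays are within distance $H$ of the horizontal axis, and each vertical strip of width $1$ contains at most $H$ of them;
\item[(ii)] for every relay $Y_0$, the sequence $Y_{i+1}=Y_i^+$ tends to infinity to the right, and
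\[
\limsup_{n\to\infty}\frac1{|Y_n|}\sum_{i\le n}w(Y_i,Y_{i+1})\le(1+\eta)\tau(\Lambda),\qquad\sum_{i\le n}w(Y_i,Y_{i+1})^2=O(|Y_n|).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Take the leftmost node in each occupied square $[i,i+1)\times[0,1)$, $i\in\Z$. Joining these nodes from left to right gives the \emph{basic path}. For an integer $L$, let $p_j$ be its first node with abscissa at least $jL$. Then $\E d(p_0,p_1)\le\E d(0,Le_1)+C$, with $C$ independent of $L$. Fix $L$ so that $\E d(p_0,p_1)<(1+\eta)\tau(\Lambda)L$.

If $d(p_j,p_{j+1})\le H_0$, let $\pi_j$ be a path of least cost from $p_j$ to $p_{j+1}$, with ties broken lexicographically. Otherwise let $\pi_j$ be the part of the basic path between these nodes. In either case the cost $D_j$ of $\pi_j$ is at most the cost of that part of the basic path, which has a finite second moment. By dominated convergence we can fix $H_0$ so that $\E D_0\le(1+\eta)\tau(\Lambda)L$.

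The relays are the nodes of the paths $\pi_j$. A path of cost at most $H_0$ has at most $H_0$ hops and length at most $H_0$. Moreover, the paths $\pi_j$ that have at least one hop start at distinct nodes of the basic path. This proves (i) for a suitable $H$. It also shows that each relay occurs finitely often in the walk obtained by concatenating the $\pi_j$. Let $x^+$ be the node that follows the last occurrence of $x$.

The hops $Y_i\to Y_{i+1}$ form a subsequence of the hops of this walk. Suppose that $Y_n\to Y_{n+1}$ belongs to $\pi_{j(n)}$. Then $j(n)\to\infty$, and the abscissa of $Y_n$ is at least $j(n)L-D_{j(n)}$. The two sums in (ii) are at most the sums of $D_j$ and of $D_j^2$ over $j(0)\le j\le j(n)$. The sequence $(D_j)$ is stationary and ergodic, so Birkhoff's theorem gives $D_j=o(j)$ and (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Upper bound from noise.} By \eqref{eq:link}, Lemma~\ref{lem:time}(b) applies with $\mu=\sigma w/\kappa$. Together with Lemma~\ref{lem:tau}, it gives
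\begin{equation}\label{eq:noise}
v\le\frac{\kappa}{\sigma\tau(\lambda)}\le\frac{C}{\sigma r_0^{\al-1}}
\end{equation}
almost surely, for every policy, routing rule and traffic.

\emph{Upper bound from interference.} Take any policy and uniform traffic, and put $r_*=(K/\sigma)^{1/\al}$. We claim that every self-avoiding path of Euclidean length $\cL\ge Kr_*$ satisfies
\begin{equation}\label{eq:claim}
\sum_{e}\frac1{s(e)}\ge\frac{K\cL}{32(1+3^\al)\,r_*},
\end{equation}
where the sum is over its hops. By \eqref{eq:link}, a hop of length $r>r_*$ has $1/s(e)\ge\sigma r^\al\ge Kr/r_*$. This proves the claim if such hops make up at least half of $\cL$.

Suppose that they do not. For $j\ge1$, let $\rho_j=2^{-j}r_*$ and let $E_j$ be the set of hops with length in $(\rho_j,2\rho_j]$. Then $\sum_j|E_j|\rho_j\ge\cL/4$. Fix $j$, and cut the path by arclength into at most $2\cL/(K\rho_j)$ pieces of length at most $K\rho_j$. Consider the hops of $E_j$ that start in one piece. If $K=1$, there is at most one. If $K>1$, then $\beta\ga=K^\al$, and each of their transmitters is within $3K\rho_j$ of each of their receivers. Since $\ell(3K\rho_j)\ge(3K)^{-\al}\ell(\rho_j)$, Lemma~\ref{lem:compete} applies with $b=3^{-\al}$. In both cases, summing over the pieces gives
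\[
\sum_{e\in E_j}s(e)\le\frac{2(1+3^\al)\cL}{K\rho_j}.
\]
By the Cauchy--Schwarz inequality and $\sum_j\rho_j=r_*$,
\[
\frac{\cL^2}{16}\le\Big(\sum_e\frac1{s(e)}\Big)\Big(\sum_j\rho_j^2\sum_{e\in E_j}s(e)\Big)
\le\frac{2(1+3^\al)\cL\, r_*}{K}\sum_e\frac1{s(e)}.
\]
This proves \eqref{eq:claim}. Lemma~\ref{lem:time}(b) with $\mu=1/s$ now gives $v\le Cr_*/K=C/(\sigma r_*^{\al-1})$. With \eqref{eq:noise}, this proves the upper bounds in (a) and (b).

\emph{The policy.} Fix $\Lambda>0$ and $\eta\in(0,1/2]$. We shall find $C'$, depending only on $\Lambda,\eta,\al,m$ and the law of $h$, with the following property. Whenever $r\ge1$ and $\lambda r^2\ge\Lambda$, there are an invariant policy and a route that satisfy, for every traffic, both \eqref{eq:exitupper} and
\begin{equation}\label{eq:achieve}
v\ge\frac{(1-\eta)^5\,\kappa\, r}{\tau(\Lambda)\,(\sigma r^\al+C'K)}\quad\text{almost surely}.
\end{equation}

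Take $u$, $A$ and the local layer from the proof of Theorem~\ref{thm:exit}. Thin $\Phi$ independently to intensity $\Lambda/r^2$. With $r$ as the unit of length, the thinned process has intensity $\Lambda$. For each $k$, apply Lemma~\ref{lem:highway} to it along a family of lines parallel to the axis of $\cC_k$ and spaced $3HKr$ apart. By (i), the highways of one family are disjoint, and a square of side $Kr$ contains at most $9HK$ of their relays. The construction of each family is periodic, and an independent uniform shift of its coordinates makes it stationary. The event that (i) and (ii) hold for all the highways is translation invariant, so it also has probability one under the Palm distribution.

The relays of the $k$th family form a layer of scale $r$, with ranges and weights
\[
\rho_x=r\vee|x-x^+|,\qquad a=\frac{1-\eta}{A(\sigma r^\al+C'K)}.
\]
By \eqref{eq:power}, this layer uses average power at most $(1-\eta)M$. By \eqref{eq:load} with $\bar a=9HKa\le 9H/(AC')$, we can fix $C'$ so large that $a\le\eta/4$ and the $m$ highway layers together contribute at most $\eta/4$ to \eqref{eq:markov}.

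Under $\nu_{x,k}$, node $x$ uses the local layer, and also the $k$th highway layer if it belongs to it. Its average power is at most $M$, and it transmits with probability at most $\eta/2$. The right side of \eqref{eq:markov} is at most $\eta/2$ for every traffic. Hence \eqref{eq:burst} and \eqref{eq:exitupper} hold.

\emph{The route.} Choose a relay $y$ of the first family. From a node $x\ne y$, move to the nearest node $z$ in the narrow cone at $x$ that contains $y$. This hop is within the local range of $x$. The cone has angle at most $\pi/4$ and $|z-x|\le|y-x|$, so $|z-y|<|x-y|$. The packet therefore reaches $y$ after finitely many hops.

From $y$ onwards it follows the successors. By \eqref{eq:burst}, a slot spent on the hop $x\to x^+$ brings success with probability at least
\[
\frac{a(1-\eta)\P[h>u]}{w(x/r,x^+/r)}\ \ge\ \frac{(1-\eta)^3\kappa}{(1+\eta)(\sigma r^\al+C'K)}\cdot\frac1{w(x/r,x^+/r)}.
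\]
Lemma~\ref{lem:time}(a), Lemma~\ref{lem:highway}(ii) and the inequality $(1+\eta)^{-1}\ge1-\eta$ give \eqref{eq:achieve}.

\emph{Choice of scale.} For (a), take $\Lambda=1$, $\eta=1/2$ and $r=r_1$. Then $\lambda r^2\ge1$ and $K\le\sigma r^\al$, so \eqref{eq:achieve} is the required lower bound.

For (b), Lemma~\ref{lem:tau} shows that $\tau$ on $[1,\infty)$ and $f$ on $(0,1]$ are monotone, continuous and bounded between positive constants. So there is a finite set $F\subset(0,\infty)$, depending only on $\eta$ and $\al$, with the following two properties.
\begin{itemize}
\item If $\lambda\ge1$, some $\Lambda\in F$ has $\Lambda\le\lambda$ and $\tau(\Lambda)\le(1+\eta)\tau(\lambda)$. We then take $r=1$.
\item If $\lambda<1$, some $\Lambda\in F$ has $\Lambda\ge\lambda$ and $f(\Lambda)\le(1+\eta)f(\lambda)$. We then take $r=\sqrt{\Lambda/\lambda}$.
\end{itemize}
In both cases $r\geq 1$, $\lambda r^2\geq\Lambda$ and $r^{\al-1}\tau(\Lambda)\le(1+\eta)\tau(\lambda)$. Since $F$ is finite, $r_0/r$ and $C'$ are bounded independently of $\lambda$. Thus \eqref{eq:achieve} gives the lower bound in (b) with $(1-\eta)^6$ in place of $1-\eta$. As $\eta$ is arbitrary, the proof is complete.
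\end{proof}

Finally, we return to the policy of \cite{IV} and find exactly when it works. From now on $h$ is any non-negative random variable, and constants may depend on all the parameters.

\begin{thm}[Conic forwarding]\label{thm:conic}
Consider the policy \eqref{eq:IV} with conic forwarding. Let $m\ge2$, $\ep\in(0,1)$, $\lambda,\beta,\ga,\N,M>0$ and the traffic be arbitrary. If
\begin{equation}\label{eq:iff}
\E h^{2/\al}<\infty\qquad\text{and}\qquad\P[ch>\beta\N]>0,
\end{equation}
then all moments of $T(o)$ are finite and $v>0$ almost surely. If \eqref{eq:iff} fails, then almost surely the packet never leaves $o$.
\end{thm}

\begin{remark}
Rayleigh fading always satisfies \eqref{eq:iff}. The estimates of \cite{IV} use $\beta\ga<1$ only through $\beta\ga(1-\ep)<1$, so they extend to large $\beta\ga$ if $\ep$ is taken close to $1$. Theorem~\ref{thm:conic} needs no such tuning. It also covers $m=2,3$, where the regions searched by successive hops can overlap.
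\end{remark}

In place of a stationary sequence of delays, we use a bound that holds for all paths at once, in the spirit of greedy lattice animals \cite{CGGK}. For $k\ge0$, a \emph{$k$-square} is a half-open square of the grid $2^k\Z^2$. We write $Q^+$ for the union of such a square $Q$ and its eight neighbors.

\begin{lem}\label{lem:paths}
Suppose that each $k$-square $Q$ is marked or not according to $\Phi\cap Q^+$, and is marked with probability at most $q_k>0$, where $\sum_kq_k^{1/2}<\infty$. Then almost surely, for all large $k$, every polygonal path from $o$ meets at most $9q_k^{1/4}\cL$ marked $k$-squares, where $\cL$ is its length.
\end{lem}

\begin{proof}
Take $k$ so large that $\theta=q_k^{1/4}\le1$. Index the $k$-squares by $\Z^2$ and split them into nine classes modulo $3$. Within a class, the marks are independent. Suppose that a path of length $\cL$ meets $n>\theta\cL$ marked squares of one class. Let their indices be $i_1,\dots,i_n$ in order of first visit, and let $i_0=0$. Then
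\[
\sum_{j=1}^n\|i_j-i_{j-1}\|_1\le2\cL+2n\le4n/\theta .
\]
The number of sequences that satisfy this bound is at most
\[
e^{4n}\Big(\sum_{i\in\Z^2}e^{-\theta\|i\|_1}\Big)^n\le(9e^4\theta^{-2})^n.
\]
Any $n$ distinct squares of one class are all marked with probability at most $q_k^n$. So such a path exists with probability at most $\sum_{n\ge1}(9e^4q_k^{1/2})^n$. This is summable over large $k$, and the Borel--Cantelli lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conic}]
\emph{Necessity.} When $o$ transmits, the signal at $n(o)$ has the law of $ch$. So the second condition in \eqref{eq:iff} is needed for any success. Now suppose that $\E h^{2/\al}=\infty$. A node whose $m$ conic neighbors all lie within distance $1$ uses power $c$ with probability $1-\ep$, whatever the traffic. By the ergodic theorem, the number of such nodes $z$ within distance $r$ of $n(o)$ is asymptotic to a positive multiple of $r^2$. Hence $\sum_z\P[h>w(z,n(o))\mid\Phi]=\infty$. By the second Borel--Cantelli lemma, the interference at $n(o)$ is infinite in every slot.

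\emph{One hop.} Assume \eqref{eq:iff}. Choose $\delta>0$ with $\P[ch>\beta(\N+\ga\delta)]>0$, and put
\[
g(r)=\E\big[1\wedge Mh\,\ell(r)/\delta\big].
\]
The function $g$ is non-increasing, and $\int_{\R^2}g(|z|)\,dz\le C\,\E h^{2/\al}<\infty$. So $\sum_k4^kg(2^k)<\infty$. Choose $b_k\geq 4^k$ with $b_k/4^k$ increasing to infinity so slowly that $b_{k+1}\le8b_k$ and $\sum_kb_kg(2^k)<\infty$. Fix $k_0$ with $\sum_{k\ge k_0}b_{k+1}g(2^k)\le1/2$.

Call a $k$-square $Q$ \emph{crowded} if $Q^+$ contains more than $b_k$ nodes. Since $b_k/4^k\to\infty$, the Chernoff bound shows that this has probability at most $q_k$, where
\begin{equation}\label{eq:qk}
q_k=O(e^{-\theta b_k})\quad\text{for every }\theta>0.
\end{equation}
Let $J(y)$ be the least $k\ge k_0$ such that $y$ lies in no crowded $j$-square with $j\ge k$. The function $J$ is almost surely finite, and it is constant on each $0$-square. For fixed $y$ and $k\geq k_0$ we have $\P[J(y)=k+1]\le q_k$. So $b_{J(y)}$ has all exponential moments, uniformly in $y$.

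Consider the hop from $x$ to $y=n(x)$, conditionally on the past, and let $J=J(y)$. There are at most $b_J$ nodes other than $x$ at distance less than $2^J$ from $y$, counting $y$ itself. They are all silent with probability at least $\ep^{b_J}$. By Jensen's inequality and $\E W_z\le M$, the remaining interferers produce interference at least $\delta$ with probability at most
\[
\sum_{|z-y|\ge2^J}\E\big[1\wedge W_zh\,\ell(z,y)/\delta\big]\le\sum_{|z-y|\ge2^J}g(|z-y|)\le\sum_{k\ge J}b_{k+1}g(2^k)\le\frac12 .
\]
These two events, the decision of $x$ to transmit, and $h_t(x,y)$ are independent. Hence each slot brings success with probability at least $1/\mu(x)$, where
\begin{equation}\label{eq:mu}
\mu(x)=C\,w(x,n(x))\,\ep^{-b_{J(n(x))}}.
\end{equation}
The distance $|n(o)|$ has a Gaussian tail. Summing over $0$-squares $Q$, we get for every $\theta$
\[
\E e^{\theta b_{J(n(o))}}\le\sum_Q\P[n(o)\in Q]^{1/2}\big(\E e^{2\theta b_{J(Q)}}\big)^{1/2}<\infty.
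\]
So $\mu(o)$ has all moments. Given $\Phi$, the time $T(o)$ is dominated by a geometric variable of mean $\mu(o)$, and it too has all moments.

\emph{Many hops.} Call a $k$-square $Q$ \emph{irregular} if at least one of the following holds:
\begin{itemize}
\item $Q$ is crowded;
\item some node $x\in Q$ has $|x-n(x)|\ge2^k$;
\item two nodes of $Q^+$ have abscissae that differ by less than $\delta_k$.
\end{itemize}
Here $\delta_k>0$ is chosen so small that the last event has probability at most $e^{-4^k}$. Irregularity depends only on $\Phi\cap Q^+$, and has probability at most
\[
q_k'=q_k+(1+\lambda4^k)e^{-\pi\lambda4^k/m}+e^{-4^k}.
\]
Define $J'$ like $J$, with irregular squares in place of crowded ones. Every hop moves to the right. If $J'(x)\le k$, the hop from $x$ has length less than $2^k$ and increases the abscissa by at least $\delta_k$.

Let $\cL_n$ be the length of the path $X_0,\dots,X_n$, whose nodes are distinct. If $J(X_i)=k+1>k_0$, then $X_i$ lies in a crowded $k$-square. That square contains at most $b_{k+1}$ nodes, since the $(k+1)$-square around it is not crowded. The same argument applies to $J'$. By Lemma~\ref{lem:paths}, there is almost surely a $k_1\ge k_0$ such that, for all $k\ge k_1$ and all $n$,
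\begin{equation}\label{eq:count}
\begin{split}
|\{i\le n:J(X_i)=k+1\}|&\le9q_k^{1/4}b_{k+1}\cL_n,\\
|\{i\le n:J'(X_i)=k+1\}|&\le9(q_k')^{1/4}b_{k+1}\cL_n.
\end{split}
\end{equation}
Since $b_k\le8^kb_0$, we can enlarge $k_1$ so that $\sum_{k\ge k_1}9(q_k')^{1/4}b_{k+1}2^{k+1}\le1/2$.

Let $U_n$ be the number of $i<n$ with $J'(X_i)\le k_1$. By \eqref{eq:count}, both the number and the total length of the other hops among the first $n$ are at most $\cL_n/2$. Therefore
\[
\cL_n\le2^{k_1+1}U_n,\qquad n\le U_n+\cL_n/2,\qquad|X_n|\ge\delta_{k_1}U_n.
\]
By \eqref{eq:mu}, \eqref{eq:count}, \eqref{eq:qk} and $b_{k+1}\le8b_k$,
\[
\sum_{i<n}\mu(X_i)^2\le C\sum_{i<n}\Big(2^{4\al J'(X_i)}+\ep^{-4b_{J(X_{i+1})}}\Big)=O(n+\cL_n)=O(U_n),
\]
with finite constants that may depend on $\Phi$. Lemma~\ref{lem:time}(a) gives $S_n=O(U_n)$. Since $U_n\to\infty$ and $U_{n+1}\le U_n+1$, we conclude that $v\ge\liminf_n|X_n|/S_{n+1}>0$.
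\end{proof}

\begin{center}
{\bf Conclusion}
\end{center}
Under an average power constraint, we have found the smallest mean exit time and the largest information velocity of a Poisson network, up to constants that are uniform in $\lambda,\beta,\ga,\N$ and $M$. One policy achieves both. In the power-limited regime the velocity is determined to leading order, and interference does not affect it. The original conic strategy has positive velocity exactly when it can make one hop.

We have not found the leading constant of $v^*$ when $\sigma r_0^\al/K$ stays bounded, nor the best cone angle for conic forwarding. Our upper bounds concern a single copy of the packet whose receiver is named before each slot. They do not cover flooding or opportunistic relaying, and the bound from interference does not cover time-scheduled access.

\end{document}
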